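\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{\textbf{Response solutions for dissipative\\
quasi-periodically forced systems\\
with arbitrary frequencies:\\
a necessary and sufficient condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the analytic damped systems, in any finite dimension, which have a response solution for every quasi-periodic forcing term, whatever its frequency vector. We assume that the system is dissipative and that it can be stabilised by a constant force. Response solutions then always exist if and only if the system is a cascade of systems each of which is non-expansive in some norm. In every other case there is an entire forcing term with three frequencies for which no almost periodic solution exists. Near a minimum of the potential energy, however degenerate, and for large dissipation, the criterion reduces to convexity: at every non-convex minimum an arbitrarily small forcing term destroys all nearby almost periodic solutions. For one-dimensional oscillators with a degenerate zero we find the exact threshold for the dissipation. For the Duffing oscillator no amount of dissipation suffices.
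\end{abstract}

\section{Introduction}\label{sec:1}

When a dissipative system is driven periodically, a fixed point theorem provides a motion with the period of the driving force. Nothing of the kind is available when the force has several independent frequencies. Bounded motions still exist, but further structure is needed to prove that one of them is quasi-periodic. It is then natural to ask for which systems friction alone is enough, with no help from the arithmetic of the frequencies or from the shape of the force.

We study this question for the equation
\begin{equation}\label{eq:1.1}
\ddot x+\gamma\dot x+g(x)=f(\om t),\qquad x\in\R^m,
\end{equation}
where $\gamma>0$, $g:\R^m\to\R^m$ is real analytic, $f:\T^d\to\R^m$ is continuous and $\T=\R/2\pi\Z$. The frequency vector $\om\in\R^d$ is \emph{non-resonant}, that is $\om\cdot\nu\ne0$ for all $\nu\in\Z^d\setminus\{0\}$. For $m=1$ and $\gamma=1/\varepsilon$ this is the model of Gentile and Vaia \cite{GV2}. With $z=(x,\dot x)$ and a general forcing term $h(t)$, we write the equation as
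\begin{equation}\label{eq:1.2}
\dot z=v(z)+(0,h(t)),\qquad
Dv(z)=L(x):=\begin{pmatrix}0&I\\-Dg(x)&-\gamma I\end{pmatrix}.
\end{equation}
A \emph{response solution} is a solution of the form $z(t)=X(\om t)$, with $X$ continuous on $\T^d$. Every response solution is almost periodic in the sense of Bohr.

We make two assumptions. The first is that the dissipation keeps the motions bounded.

\begin{hyp}[Dissipativity condition]\label{hyp:1}
For every $H>0$ there is a compact set $K\subset\R^{2m}$ such that, for all piecewise continuous $h$ with $|h|\le H$, the set $K$ is positively invariant for \eqref{eq:1.2} and absorbs every bounded set, in a time which depends only on that set and on $H$.
\end{hyp}

The second is that the system can be brought to rest.

\begin{hyp}[Stability condition]\label{hyp:2}
There is $c\in\R^m$ such that $(c,0)$ is globally asymptotically stable for the constant forcing term $h=g(c)$, and there is $p\in\R^m$ such that all eigenvalues of $L(p)$ have negative real part.
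\end{hyp}

The equilibrium $c$ may be degenerate to any order. As we check in Section \ref{sec:10}, both hypotheses hold for every $\gamma>0$ if
\begin{equation}\label{eq:1.3}
g=\nabla V,\qquad \lim_{|x|\to\infty}\frac{x\cdot g(x)}{|x|}=+\infty,\qquad
g\text{ takes some value exactly once.}
\end{equation}

The classical way to obtain response solutions for arbitrary frequencies is to assume that solutions do not move apart. This looks much stronger than necessary, since the problem asks for neither uniqueness nor stability. We shall see that it is essentially the only way. If a single periodic forcing term produces a single linearly unstable periodic orbit, then some analytic quasi-periodic forcing term leaves no almost periodic solution at all.

\section{Main results}\label{sec:2}

We call \eqref{eq:1.2} a \emph{non-expansive cascade} if there are linear coordinates $z=(z_1,\dots,z_s)$, with $z_j\in\R^{n_j}$, and norms $\|\cdot\|_j$ on $\R^{n_j}$, such that the component $v_j$ depends only on $z_1,\dots,z_j$ and
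\begin{equation}\label{eq:2.1}
\bigl\|\exp\bigl(t\,\partial_{z_j}v_j(z)\bigr)\bigr\|_j\le1
\qquad\text{for all }z\in\R^{2m},\ t\ge0,\ j=1,\dots,s.
\end{equation}
For $s=1$ this says that the distance between two solutions never increases. A real function on $\T^d$ is called \emph{entire} if it extends holomorphically to $\mathbb C^d$.

\begin{thm}\label{thm:1}
Under Hypotheses \ref{hyp:1} and \ref{hyp:2}, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $d$, every non-resonant $\om\in\R^d$ and every continuous $f$, equation \eqref{eq:1.1} has a response solution.
\item[(ii)] For every non-resonant $\om\in\R^3$ and every entire $f$, equation \eqref{eq:1.1} has an almost periodic solution.
\item[(iii)] For every continuous periodic curve $x(t)$ in $\R^m$, the Floquet multipliers of $\ddot\xi+\gamma\dot\xi+Dg(x(t))\xi=0$ have modulus at most $1$.
\item[(iv)] The system is a non-expansive cascade.
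\end{enumerate}
\end{thm}

The main implication is (ii)$\Rightarrow$(iii). It involves no genericity assumption on $g$. There is also a local statement, for small forcing terms near a minimum of the potential energy.

\begin{thm}\label{thm:2}
Let $g=\nabla V$, where $V$ is real analytic near $c\in\R^m$, and let $c$ be an isolated critical point and a local minimum of $V$. Fix $\gamma>0$.
\begin{enumerate}
\item[(a)] Suppose that $V$ is not convex in any neighbourhood of $c$. Then $(c,0)$ has a neighbourhood $K$ with the following property. For every $H>0$ there are a non-resonant $\om\in\R^3$ and an entire $f$, with $\max_{\T^3}|f|<H$, such that \eqref{eq:1.1} has no almost periodic solution in $K$.
\item[(b)] Suppose that $V$ is convex near $c$ and $\|D^2V(c)\|<\gamma^2$. Then for every neighbourhood of $(c,0)$ there is $H>0$ such that \eqref{eq:1.1} has a response solution in that neighbourhood for all $d$, all non-resonant $\om\in\R^d$ and all continuous $f$ with $\max|f|<H$.
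\end{enumerate}
\end{thm}

In several cases the criterion of Theorem \ref{thm:1} is explicit. Let $\vartheta_*\in(0,\pi/2)$ be the unique solution of ${\rm e}^{-(\pi-\vartheta)\cot\vartheta}=2\cos\vartheta$, and set
\[
\kappa:=\frac{1}{4\cos^2\vartheta_*}\approx3.045 .
\]

\begin{thm}\label{thm:3}
Assume \eqref{eq:1.3}.
\begin{enumerate}
\item[(a)] If $V$ is not convex, (i)--(iv) fail for every $\gamma$. If $0\le D^2V\le\gamma^2I$, they hold.
\item[(b)] If $m=1$ and $\inf g'\le0$, then (i)--(iv) hold if and only if $0\le g'\le\kappa\gamma^2$ on $\R$.
\item[(c)] If $m=1$ and $g'$ is unbounded, (i)--(iv) fail for every $\gamma$.
\end{enumerate}
\end{thm}

Part (b) applies whenever $g-g(c)$ has a multiple zero. By part (c), for every $\gamma>0$ there is an entire quasi-periodic forcing term for which $\ddot x+\gamma\dot x+x+x^3=f(\om t)$ has no almost periodic solution. The same holds for every polynomial $g$ of odd degree at least $3$ with positive leading coefficient.

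\section{Some related results in the literature}\label{sec:3}

Most work on strongly dissipative systems fixes $f$ and $\om$ and lets $\gamma$ tend to infinity. For $m=1$, Gentile \cite{G} obtains a response solution near any zero of odd order of $g-f_0$, where $f_0$ is the average of $f$, under the Bryuno condition. At a simple zero the arithmetic condition can be dropped \cite{GV1}, and this extends to higher dimension under non-degeneracy assumptions \cite{GMV,WL}. Multiple zeroes and arbitrary two-dimensional frequency vectors are treated in \cite{GV2}, where the degenerate case in higher dimension is proposed as an open problem. Global attractivity for $g(x)=x^{2n+1}$ is studied in \cite{BDG}. In these results the admissible values of $\gamma$ depend on the forcing term. Here the system is fixed, and we ask for existence for all forcing terms, or for all small ones.

Sufficient conditions of contraction or monotonicity type have a long history; see \cite{F,LZ}, and \cite{KK} for recent work motivated by control theory. For non-expansive equations, the existence of almost periodic solutions is classical when the norm is strictly convex \cite{LZ,HM}. Our proof of (iv)$\Rightarrow$(i) belongs to this circle of ideas; it adapts the argument of DeMarr \cite{D} and Kirk \cite{K} in order to allow any norm. The implication (iii)$\Rightarrow$(iv) is a standard fact about the joint spectral radius \cite{BW}. Sharp bounds on $g'$ ensuring the global asymptotic stability of a forced oscillator are due to Alonso and Ortega \cite{AO}. The constant $\kappa$ comes from this linear stability problem, and we claim no novelty for its value. What is new in Theorem \ref{thm:3} is that beyond the threshold existence itself is lost.

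Equations with bounded solutions and no almost periodic ones are also classical \cite{F,LZ,Jo}, but there the equation is designed for the purpose. For a given non-monotone scalar equation of first order, existence is known for generic limit periodic forcing terms \cite{AOO} and for a class of large forcing terms \cite{CT}. Non-smooth saddle-node bifurcations, in which two invariant graphs collide on part of the base, are constructed in \cite{J2} for particular families of forced interval maps. Our examples are of this kind, with three graphs colliding at once. We are not aware of an earlier result deriving non-expansiveness from the mere existence of almost periodic solutions.

Several of our tools are borrowed. Elements of minimal rank in matrix semigroups are used as in \cite{BQ}. The rescaling of return maps to one-dimensional limits is familiar from homoclinic bifurcations \cite{PT}. The role of the Schwarzian derivative for forced interval maps was brought out by J\"ager \cite{J1}. The device of breaking two resonances in turn goes back to Yoccoz \cite{Y} and was developed by Fayad \cite{Fa}.

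\section{Strategy of the proof}\label{sec:4}

The global and the local non-existence results come from one statement, whose setting is the following.

\medskip\noindent
(S) \emph{The function $g$ is analytic in a convex open set $\Omega\ni c$, and $H>|g(c)|$. The set $K\subset\Omega\times\R^m$ is a compact neighbourhood of $o:=(c,0)$, positively invariant whenever $|h|\le H$. For $h=g(c)$ the solutions starting in $K$ converge to $o$ uniformly.}
\medskip

A \emph{pulse} is a piecewise continuous function $h:[0,\tau]\to\R^m$, with $\tau>0$ and $\sup|h|<H$. The corresponding time-$\tau$ map $F_h$ of \eqref{eq:1.2} is analytic near $K$ and maps $K$ into itself. If $F_h(o)=o$, we call $h$, and also $F_h$, a \emph{loop}. The matrices $DF_h(o)$ of all loops form a semigroup $\cM$.

\begin{prop}\label{prop:4.1}
Assume (S), and suppose that $\cM$ contains a matrix with spectral radius greater than $1$ and one with spectral radius less than $1$. Then there are a non-resonant $\om\in\R^3$ and an entire $f$, with $\max_{\T^3}|f|<H$, such that \eqref{eq:1.1} has no almost periodic solution in $K$.
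\end{prop}

The proof has three steps. In Section \ref{sec:6} we show that the two loops can be chosen with a simple dominant multiplier. The only obstruction is a conformal structure, and Liouville's theorem excludes it. In Section \ref{sec:7} we balance the expansion of one loop against the contraction of the other. This produces a family of periodic forcing terms $h+bk$ whose whole dynamics in $K$ is that of an interval map with a hysteresis cycle in the parameter $b$. In Section \ref{sec:8} we modulate $b$ quasi-periodically, so that the width of the cycle shrinks to zero while the Lyapunov exponent of the unstable branch stays positive. In the limit an almost periodic solution would have to be hyperbolic, and this is incompatible with a cycle of zero width.

Section \ref{sec:9} deals with existence, and Section \ref{sec:10} completes the proofs.

\section{A brief review on matrix semigroups and on the Schwarzian derivative}\label{sec:5}

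Let $\mathcal G$ be a semigroup of invertible matrices acting irreducibly on a real vector space $E$. For any non-zero vector $e$ and non-zero covector $e^*$, the sets $\mathcal Ge$ and $e^*\mathcal G$ span $E$ and $E^*$. In particular $e^*(Me)\ne0$ for some $M\in\mathcal G$.

\begin{lemma}\label{lem:5.1}
If all elements of $\mathcal G$ have spectral radius at most $1$, then $\mathcal G$ is bounded.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra spanned by $\mathcal G$. Suppose that $X\in\mathcal A$ satisfies $\tr(YX)=0$ for all $Y\in\mathcal A$. Then every $YX$ is nilpotent. If $Xe\ne0$, irreducibility gives $Y\in\mathcal A$ with $YXe=e$, which is impossible; so $X=0$. Hence, if $M_1,\dots,M_n\in\mathcal G$ is a basis of $\mathcal A$, the functions $\tr(M_iX)$ are linear coordinates on $\mathcal A$. On $\mathcal G$ they are bounded by $\dim E$.
\end{proof}

Given a compact interval $J$, let $\cS$ be the class of $C^3$ maps $G:J\to\operatorname{int}J$ with $G'>0$ and negative Schwarzian derivative $SG=G'''/G'-\frac32(G''/G')^2$. The class is closed under composition. The function $u=(G')^{-1/2}$ satisfies $u''=-\frac12u\,SG$, so it is strictly convex. We call $G\in\cS$ \emph{bistable} if it has a fixed point where $G'>1$.

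\begin{lemma}\label{lem:5.2}
Let $G\in\cS$.
\begin{enumerate}
\item For $y\ne\bar y$ one has $G'(y)G'(\bar y)\le|J|^2/|y-\bar y|^2$.
\item The map $G$ has at most three fixed points, and it has three if and only if it is bistable. In that case, calling them $y^-<y^0<y^+$, one has $G'(y^0)>1>G'(y^\pm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bounding $u$ by its chord gives $|G(y)-G(\bar y)|\ge|y-\bar y|/(u(y)u(\bar y))$, which implies the first claim. By strict convexity $G'=1$ at no more than two points; if there are two, then $G'>1$ between them and $G'<1$ outside. The second claim follows from Rolle's theorem and from the fact that a repelling fixed point has another fixed point on each side.
\end{proof}

\begin{lemma}\label{lem:5.3}
Let $G_b\in\cS$, $|b|\le4$, depend continuously on $b$ in $C^1$, with $G_b(y)$ strictly increasing in $b$. Let $(\beta^-,\beta^+)$, with $|\beta^\pm|<4$, be a component of the set of $b$ for which $G_b$ is bistable. The inequality
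\[
G_b^n(\min J)>G_{b_0}^n(\max J)
\]
holds for large $n$ if $b_0\le\beta^+<b$, and for no $n$ if $\beta^-<b_0<b<\beta^+$. The symmetric statement holds at $\beta^-$.
\end{lemma}

\begin{proof}
On $(\beta^-,\beta^+)$ the points $y^\pm_b$ increase with $b$, while $y_b^0$ decreases. In the second case, therefore, $G_b^n(\min J)<y_b^0<y_{b_0}^0<G^n_{b_0}(\max J)$.

As $b\uparrow\beta^+$ the three points converge to fixed points of $G_{\beta^+}$, which is not bistable. So $y^-_b$ and $y^0_b$ have the same limit, and the limit $y^*$ of $y_b^+$ is the largest fixed point of $G_{\beta^+}$. Moreover $G_{\beta^+}(y)\ge y$ on $[\min J,y^*]$. For $b>\beta^+$ it follows that $\lim G_b^n(\min J)>y^*=\lim G^n_{\beta^+}(\max J)$, which gives the first case.
\end{proof}

\section{Loops with a dominant multiplier}\label{sec:6}

In Sections \ref{sec:6}--\ref{sec:8} we work under the assumptions of Proposition \ref{prop:4.1}.

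\begin{lemma}\label{lem:6.1}
Any polynomial in the matrix entries which vanishes on $\cM$ also vanishes on the fundamental matrix at time $\tau$ of $\dot\zeta=L(x(t))\zeta$, for every continuous curve $x:[0,\tau]\to\Omega$.
\end{lemma}

\begin{proof}
By approximation in $L^1$ we may assume that $x$ is smooth and equal to $c$ near both endpoints. The curve $x_s=c+s(x-c)$ solves the equation with forcing term $h_s=\ddot x_s+\gamma\dot x_s+g(x_s)$, which is a loop for small $s$. The fundamental matrix along $x_s$ is analytic in $s\in[0,1]$, so the identity extends to $s=1$.
\end{proof}

In particular, a subspace invariant under $\cM$ is invariant under all $L(x)$, $x\in\Omega$. Since $\Omega$ is convex, \eqref{eq:1.2} then descends to the quotient by that subspace.

Choose an $\cM$-invariant flag $0=E_0\subset\dots\subset E_s=\R^{2m}$ with irreducible quotients. Let $j$ be the largest index such that some element of $\cM$ has spectral radius greater than $1$ on $E_j/E_{j-1}$. Set
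\[
Z=\R^{2m}/E_{j-1},\qquad E=E_j/E_{j-1}.
\]
Almost periodic solutions project to almost periodic solutions, so it is enough to exclude them for the system induced on $Z$. We keep the symbols $K$, $F_h$ and $\cM$ for the induced objects, and we place $o$ at the origin. The action of $\cM$ on $E$ is irreducible and unbounded. By Lemma \ref{lem:5.1}, its action on $Z/E$ is block triangular with bounded diagonal blocks.

\begin{lemma}\label{lem:6.2}
The closure $\mathcal N$ of $\{tM|_E:t\in\R,\ M\in\cM\}$ contains an element of rank one.
\end{lemma}

\begin{proof}
Let $\Pi\in\mathcal N$ have minimal positive rank $n$. Let $E'$ be its range, and extend $\Pi$ to a linear map $Z\to E'$. Let $\mathcal G$ be the closure of the semigroup of the maps $X|_{E'}$, where $X\in\mathcal N$ has range in $E'$.

If $Y\in\mathcal G$, then $Y\Pi|_E\in\mathcal N$ has the same rank as $Y$. So every non-zero element of $\mathcal G$ is invertible, and $|\det|$ is bounded below on the unit sphere of $\mathcal G$. The elements with $|\det Y|=1$ therefore form a compact subsemigroup of $GL(E')$, non-empty by irreducibility. This is a compact group, and it preserves a scalar product. Thus $\Pi M|_{E'}$ is a multiple of an orthogonal map for every $M\in\cM$. This is a polynomial condition on $M$, so by Lemma \ref{lem:6.1} it holds for $M=DF_h(z)$, for all pulses $h$ and all $z\in K$.

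Fix an open ball $B\subset E'\cap K$ centred at $0$. For each loop $h$, the map $G=\Pi F_h:B\to E'$ is analytic, is conformal wherever $DG\ne0$, and is bounded independently of $h$. Suppose $n\ge2$. We claim that $DG(0)$ is bounded independently of $h$; we may assume $DG(0)\ne0$.

If $n=2$, then $G$ is holomorphic or antiholomorphic, and Cauchy's estimate applies. If $n\ge3$, Liouville's theorem on conformal maps and analytic continuation show that $G$ is a M\"obius map without pole in $B$. It is then injective, and $\|DG\|\ge\frac49\|DG(0)\|$ on the ball of half the radius. Since the volume of the image is bounded, the claim follows.

So $\Pi M_1MM_2|_{E'}$ is bounded for $M_1,M,M_2\in\cM$. By irreducibility $\cM|_E$ is bounded, which is a contradiction.
\end{proof}

A matrix is \emph{proximal} if it has a simple real eigenvalue, called dominant, whose modulus exceeds that of all the other eigenvalues. Every matrix close to one of rank one with non-zero trace is proximal.

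\begin{lemma}\label{lem:6.3}
There are loops $F_+$ and $F_-$ whose matrices are proximal on $Z$, with dominant eigenvalues $\mu>1$ and $\sigma\in(0,1)$ and dominant eigenvectors $e_+,e_-\in E$.
\end{lemma}

\begin{proof}
Let $e\otimes e^*=\lim t_iN_i|_E$ have rank one, with $N_i\in\cM$. Given $A\in\cM$, let $X$ be a limit point of $A^n|_E/\|A^n|_E\|$, and choose $M_1,M_2\in\cM$ with $e^*(M_1XM_2e)\ne0$. For suitable $n_i$, which may be taken as large as we wish,
\[
\frac{t_i}{\|A^{n_i}|_E\|}\,N_iM_1A^{n_i}M_2|_E\longrightarrow(e\otimes e^*)M_1XM_2|_E .
\]
The limit has rank one and non-zero trace. Applying this to a matrix with spectral radius greater than $1$ on $E$, we obtain $A_1\in\cM$ which is proximal on $E$, with dominant eigenvalue $|\mu_1|>1$. Since the other blocks are bounded, $A_1$ is proximal on $Z$. Applying it to a matrix with spectral radius less than $1$, we obtain $A_2\in\cM$ which has spectral radius less than $1$ on $Z$ and is proximal on $E$, with dominant eigenvalue $\sigma_1$ there.

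Let $\Pi_1,\Pi_2$ be the dominant spectral projections of $A_1|_E$ and $A_2|_E$. Choose $M_3,M_4\in\cM$ such that $t=\tr(\Pi_1M_3\Pi_2M_4|_E)\ne0$. For large $l$, choose $n$ with $1/(2|\mu_1|)\le|t\mu_1^n\sigma_1^l|\le1/2$. Then $A_3=A_1^nM_3A_2^lM_4$ is proximal on $E$, with dominant eigenvalue $t\mu_1^n\sigma_1^l(1+o(1))$, while its other diagonal blocks tend to zero as $l\to\infty$. Loops with matrices $A_1^2$ and $A_3^2$ have the required properties.
\end{proof}

Let $e_\pm^*$ be the dominant left eigenvectors, normalised by $e_\pm^*(e_\pm)=1$.

\begin{lemma}\label{lem:6.4}
There are an analytic function $\ell_0$ near $0\in Z$, with $D\ell_0(0)=e_-^*$, and an analytic curve $W:\R\to\operatorname{int}K$, with $W(0)=0$ and $W'(0)=e_+$, such that
\[
\sigma^{-l}F_-^l(z)\to\ell_0(z)e_-,\qquad
W_n(z):=F_+^n(\mu^{-n}z)\to W(e_+^*(z)).
\]
The convergence is uniform, with all derivatives, on a neighbourhood of $0$ in the first case and on compact subsets of $Z$ in the second.
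\end{lemma}

\begin{proof}
We work in a small complex ball, so that Cauchy's estimates control the derivatives. Let $A_\pm=DF_\pm(0)$.

In a norm with $\|A_-\|=\sigma$ one has $|F_-(z)|\le\sigma|z|(1+C|z|)$, whence $|F_-^i(z)|\le2\sigma^i|z|$. Put $R=F_--A_-$. Then
\[
\sigma^{-l}F_-^l(z)=(A_-/\sigma)^lz+\sum_{i<l}(A_-/\sigma)^{l-1-i}\sigma^{-1-i}R(F_-^i(z)).
\]
The $i$-th term of the sum is $O(\sigma^i|z|^2)$, and $(A_-/\sigma)^l\to e_-\otimes e_-^*$. Dominated convergence gives the first limit.

In a norm with $\|A_+\|=\mu$ one finds in the same way that $|F_+^i(\mu^{-n}z)|\le2\mu^{i-n}|z|$ for $i\le n$ and small $z$. So the maps $W_n$ are uniformly Lipschitz near $0$. Summing the quadratic errors as above,
\[
\mu^nF_+^i(\mu^{-n-i}z)=(A_+/\mu)^iz+O(\mu^{-n}),
\]
uniformly in $i$. Hence $W_{n+i}(z)=W_n(e_+^*(z)e_+)+O(\mu^{-n})+o(1)$ as $i\to\infty$. Thus $W_n$ converges near $0$, and the limit depends only on $e_+^*(z)$. The identity $W_{n+i}(z)=F_+^i(W_n(\mu^{-i}z))$ extends the convergence to all real $z$. It also shows that $W$ takes values in $\operatorname{int}K$, because $F_+$ is an open map.
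\end{proof}

\section{Reduction to interval maps}\label{sec:7}

\subsection{One-dimensional limits}

Let $\Phi^\tau$ be the time-$\tau$ map for $h=g(c)$. Fix finitely many loops whose matrices span the same space as $\cM$. Take $\tau$ so large that each of them maps $\Phi^\tau(K)$ into the neighbourhood of Lemma \ref{lem:6.4}. By irreducibility, one of them, say $F_1$, satisfies $e_-^*(D(F_1\circ\Phi^\tau)(0)e_+)\ne0$. Choose also a loop $h_2$ with $a:=e_+^*(DF_{h_2}(0)e_-)\ne0$. Define
\[
\ell=a\,\ell_0\circ F_1\circ\Phi^\tau:K\to\R,\qquad U=\ell\circ W:\R\to\R .
\]
The function $U$ is analytic and bounded, and $U'(0)\neq0$. Let $\cT$ be the semigroup generated by $U$ and by the affine maps $y\mapsto\mu^jy+\beta$, with $j\in\Z$ and $\beta\in\R$. Let $\overline\cT$ be its closure for $C^\infty$ convergence on compact sets.

\begin{lemma}\label{lem:7.1}
Let $\Theta_1,\Theta_2\in\overline\cT$ and $\delta\in\R$. The map
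\begin{equation}\label{eq:7.1}
F^0_b(z)=W\bigl(\Theta_2(\delta b+\Theta_1(\ell(z)))\bigr)
\end{equation}
is a limit in $C^4(K\times[-7,7])$ of maps $F_{h+bk}(z)$, where $h+bk$ is a pulse for $|b|\le7$. One can take for $h$ and $k$ trigonometric polynomials whose period is the duration $T$ of the pulse.
\end{lemma}

\begin{proof}
There is a continuous $k_2$ such that $\partial_\beta F_{h_2+\beta k_2}(0)=e_+$ at $\beta=0$. Indeed, one can take $k_2=\ddot\xi+\gamma\dot\xi+Dg(x(t))\xi$, where $x(t)$ is the trajectory of the loop $h_2$ and $(\xi,\dot\xi)$ joins $0$ to a representative of $e_+$.

Given $j\in\Z$, Dirichlet's theorem provides $n,l\to\infty$ with $\mu^n\sigma^l\to\mu^j$. By Lemma \ref{lem:6.4},
\[
F_+^n\circ F_{h_2+\mu^{-n}\beta k_2}\circ F_-^l\circ F_1\circ\Phi^\tau(z)\longrightarrow W(\mu^j\ell(z)+\beta),
\]
with all derivatives, uniformly for $z\in K$ and bounded $\beta$. For large $n$ the left hand side is the map of a pulse which depends affinely on $\beta$.

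Composing such limits gives $W\circ\Theta\circ\ell$ for every $\Theta\in\cT$. If $\Theta_1,\Theta_2\in\cT$, the parameter $b$ in \eqref{eq:7.1} enters only one of the constants $\beta$, and does so affinely. This proves the first claim, the case of $\overline\cT$ following by approximation. Finally, replace $h$ and $k$ by their Fej\'er means. These converge in $L^1$ and do not increase $\sup|h+bk|$.
\end{proof}

\begin{lemma}\label{lem:7.2}
One can choose $\Theta_1$, $\Theta_2$, $\delta$ and a compact interval $J$, on which $U'\neq0$, such that the maps $\phi_b(y)=\Theta_2(\delta b+\Theta_1(U(y)))$, $y\in J$, have the following properties:
\begin{enumerate}
\item for $|b|\le7$ one has $\phi_b\in\cS$, $\partial_b\phi_b>0$ and $F_b^0(K)\subset W(\operatorname{int}J)$;
\item $\phi_0$ is bistable;
\item $\phi_b'<1$ on $J$ for $1\le|b|\le7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup $\overline\cT$ contains the linear map $U'(t)y=\lim_j\mu^j(U(t+\mu^{-j}y)-U(t))$ for every $t$. Since $U$ is bounded, $\liminf|U'(t)|=0$ both as $t\to+\infty$ and as $t\to-\infty$. Hence $|U'|$ takes all small positive values. It follows that $\overline\cT$ contains all affine maps of positive slope, and those of slope $1/U'(t)$ whenever $U'(t)\ne0$.

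For the same reason $|U'|$ has a positive local maximum, at some $t_0$. The function $|U'|^{-1/2}$ is analytic near $t_0$, is not constant, and has a minimum there. So, for some $\delta>0$, one has $U'\neq0$ and $SU<0$ for $0<|t-t_0|\le30\delta$. Put $I=[-10\delta,10\delta]$, $t_1=t_0+20\delta$ and $J=t_1+I$. For $\lambda>1$ close to $1$, the increasing map
\[
\varphi(y)=\lambda\,\frac{U(t_0+y)-U(t_0)}{U'(t_0)}
\]
sends $I$ into its interior and has a repelling fixed point at $0$, and $(\varphi')^{-1/2}$ is strictly convex on $I$. As in Lemma \ref{lem:5.2}, $\varphi$ has exactly two further fixed points in $I$, both with $\varphi'<1$. Thus $(\varphi^N)'\to0$ uniformly on compact subsets of $I\setminus\{0\}$.

Take $\Theta_1(s)=\epsilon(s-U(t_1))/U'(t_1)$, with $\epsilon>0$ so small that $|\Theta_1|\le\delta/2$ on $\ell(K)$. Take $\Theta_2=t_1+\varphi^N$. The first property holds because $S\varphi\le0$ on $I$ and $SU<0$ on $J$. For large $N$ the second holds because $\phi_0(t_1)=t_1$ and $\phi_0'(t_1)=\epsilon\lambda^N$. The third holds for large $N$ because the argument of $\varphi^N$ has modulus at least $\delta/2$.
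\end{proof}

\subsection{Slowly varying parameters}

Fix $h$, $k$ and $T$ giving a sufficiently good approximation in Lemma \ref{lem:7.1}, and then a sufficiently small $\eta>0$. Let $\cO$ be the set of pairs $P=(\om,q)$, where $\om\in\R^3$, $q:\T^3\to\R$ is entire, and
\[
\om_1=2\pi/T,\qquad\max_{\T^3}|q|<2,\qquad\max_{\T^3}|\om\cdot\partial q|<\eta .
\]
With locally uniform convergence in $\mathbb C^3$ for $q$, the set $\cO$ is an open subset of a complete metric space. To $P\in\cO$ we associate the entire forcing term
\begin{equation}\label{eq:7.2}
f(\psi)=h(\psi_1/\om_1)+q(\psi)\,k(\psi_1/\om_1),\qquad\max_{\T^3}|f|<H .
\end{equation}
We write the points of the section $\psi_1=0$ as $(0,\theta)$, with $\theta\in\T^2$. The return map is $\theta\mapsto\theta+\alpha$, where $\alpha=T(\om_2,\om_3)$.

\begin{lemma}\label{lem:7.3}
There are maps $\phi_{P,b,\theta}\in\cS$, for $P\in\cO$, $|b|\le4$ and $\theta\in\T^2$, with the following properties.
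\begin{enumerate}
\item They depend continuously on $(P,b,\theta)$ in $C^1(J)$, are strictly increasing in $b$, and satisfy $|\log\phi'_{P,b,\theta}|\le C_0$ for some constant $C_0$.
\item The map $\phi_{P,b,\theta}$ depends only on the function $\beta(t)=q((0,\theta)+\om t)+b$. It is bistable if $\beta\equiv0$, and its derivative is less than $1$ on $J$ if $|\beta(0)|\ge1$.
\item If the system with forcing term \eqref{eq:7.2} has an almost periodic solution in $K$, then $y_{n+1}=\phi_{P,0,n\alpha}(y_n)$ has an almost periodic solution $(y_n)_{n\in\Z}$ in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U'\ne0$ on $J$, the curve $W$ embeds a slightly larger interval $J'$. Use tubular coordinates $(y,u)\in J'\times D$ inside $K$, in which $W(y)=(y,0)$ and $D$ is a small closed ball. Then $F_b^0(y,u)=(\phi_b(y,u),0)$, with $\phi_b(y,0)=\phi_b(y)$ and $\partial_y\phi_b>0$. Without changing it on $J\times D$, extend $\phi_b(y,u)$ to $\R\times D$, with $\partial_y\phi_b$ bounded away from zero and with bounded derivatives of orders $1$ to $4$ in $(y,u,b)$.

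Let $F$ be the time-$T$ map for the forcing term $h(t)+\beta(t)k(t)$. By our choices of $h$, $k$ and $\eta$, it is $\epsilon$-close to $F^0_{\beta(0)}$ in $C^4$ with respect to $(z,b)$, where $\epsilon$ is as small as we wish. In particular $F(K)\subset\operatorname{int}J\times D$. Cutting off $F-F^0_{\beta(0)}$ outside $J$ with a fixed function of $y$, we obtain a map $(F^1,F^2)$ of $\R\times D$ with $\|F^2\|_{C^4}=O(\epsilon)$.

If $\Gamma(y,b)$ is small in $C^4$, this map sends the graph $u=\Gamma$ to the graph of $F^2(\cdot,\Gamma)\circ F^1(\cdot,\Gamma)^{-1}$, whose $C^4$ norm is $O(\epsilon)$. It also multiplies the vertical distance of any point from the graph by $O(\epsilon)$. Therefore the images at time $0$ of the graph $u=0$ placed at time $-nT$ converge uniformly as $n\to\infty$, and by interpolation they converge in $C^3$. The limits $\Gamma_{P,\theta}$ form an invariant family, continuous in $(P,\theta)$ and of $C^3$ norm $O(\epsilon)$. Every solution which stays in $K$ for all $t\in\R$ lies on these graphs at the times $nT$.

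Set $\phi_{P,b,\theta}(y)=F^1(y,\Gamma_{P,\theta}(y,b))$. This map is $O(\epsilon)$-close to $\phi_{\beta(0)}$ in $C^3$ with respect to $(y,b)$. The first two claims follow from the construction and from Lemma \ref{lem:7.2}. For the third, take the $y$-coordinate of the solution at the times $nT$.
\end{proof}

\section{Construction of the forcing term}\label{sec:8}

Write $\phi^n_{P,b,\theta}=\phi_{P,b,\theta+(n-1)\alpha}\circ\dots\circ\phi_{P,b,\theta}$. Given $b>0$, we say that $P$ has an \emph{upward crossing} at $\theta$ with shift $b$ if
\begin{equation}\label{eq:8.1}
\phi^n_{P,b,\theta}(\min J)>\phi^n_{P,0,\theta}(\max J)
\end{equation}
for some $n$, and hence for all larger $n$. A \emph{downward crossing} is defined by $\phi^n_{P,-b,\theta}(\max J)<\phi^n_{P,0,\theta}(\min J)$. Both conditions are open in $(P,\theta)$.

\subsection{Critical parameters}

We call $P=(\om,q)$ \emph{rational} if $\om/\om_1\in\mathbb Q^3$. The rotation by $\alpha$ then has a finite period $n$. We say that such a $P$ is \emph{$\rho$-bistable} if $\phi^n_{P,b,\theta}$ is bistable for all $\theta$ and all $|b|\le\rho$. In that case the repelling fixed point $y^0_{P,b}(\theta)$ is continuous in $(b,\theta)$, and we set
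\[
\Lambda(P,\rho)=\int_{\T^2}\min_{|b|\le\rho}\log\phi'_{P,b,\theta}\bigl(y^0_{P,b}(\theta)\bigr)\,{\rm d}\theta ,
\]
where the measure is normalised. Let $(\beta_P^-(\theta),\beta_P^+(\theta))$ be the component of $0$ in the set of $b$ for which $\phi^n_{P,b,\theta}$ is bistable. By Lemma \ref{lem:7.3} one has $|\beta_P^\pm|\le3$. Since bistability is an open condition, $\beta_P^+$ is lower semicontinuous and $\beta_P^-$ is upper semicontinuous.

\begin{lemma}\label{lem:8.1}
If $P$ is $\rho$-bistable, so is every rational $P'$ close enough to $P$, and $\Lambda(P',\rho)\to\Lambda(P,\rho)$ as $P'\to P$.
\end{lemma}

\begin{proof}
Let $n$ be the period of $P$. The maps $\phi^n_{P,b,\theta}$ expand uniformly a thin strip around the graph of $y^0_{P,b}$. For $P'$ near $P$, the inverses of the maps $\phi^n_{P',b,\theta}$ therefore act as a contraction on the continuous graphs in that strip. The fixed graph tends to $y^0_{P,b}$ as $P'\to P$, uniformly in $b$. It is uniformly repelling and, by uniqueness, invariant under one step. So it provides a repelling fixed point for each period map of $P'$.
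\end{proof}

Let $Q$ be a trigonometric polynomial on $\T^3$ with $\om\cdot\partial Q=0$. We write $P+Q=(\om,q+Q)$ and $Q(\theta)=Q(0,\theta)$. Since $Q$ is constant along the orbits, Lemma \ref{lem:7.3} gives
\begin{equation}\label{eq:8.2}
\phi^n_{P+Q,b,\theta}=\phi^n_{P,b+Q(\theta),\theta}\qquad\text{for all }n,
\end{equation}
whenever both sides are defined.

The parameter $P_0=((\om_1,0,0),0)$ has period $1$ and is $\rho_0$-bistable for some $\rho_0\in(0,1)$. We fix $\chi=\Lambda(P_0,\rho_0)/2>0$.

\begin{defi}[Critical parameter]\label{def:8.2}
An element of $\cO$ is \emph{critical} if it has the form $P+Q$, where $P\in\cO$ is rational and $\rho$-bistable for some $\rho\in(0,1)$, and $Q$ is a trigonometric polynomial with $\om\cdot\partial Q=0$, such that
\begin{enumerate}
\item $\beta_P^-\le Q\le\beta_P^+$ on $\T^2$, and $Q(\theta^\pm)=\beta_P^\pm(\theta^\pm)$ at some points $\theta^\pm$;
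\item $\Lambda(P,\rho)-2C_0\meas\{\theta:|Q(\theta)|>\rho/2\}>\chi$.
\end{enumerate}
\end{defi}

Critical parameters exist. Indeed, let $p_j(t)=\cos^{2j}(t/2)$. The thresholds $\beta^\pm$ of $P_0$ are constants in $[-1,1]$, and $Q=\beta^+p_j(\psi_2)+\beta^-p_j(\psi_2-\pi)$ satisfies both conditions for large $j$.

By \eqref{eq:8.2} and Lemma \ref{lem:5.3}, a critical parameter has an upward crossing at $\theta^+$ and a downward crossing at $\theta^-$ with every shift $b\in(0,1]$.

\begin{lemma}\label{lem:8.3}
Let $\nu_0\in\Z^3\setminus\{0\}$. Every critical parameter is a limit of critical parameters with $\om\cdot\nu_0\ne0$. It is also a limit of $0$-bistable parameters with $\Lambda(\cdot,0)>\chi$.
\end{lemma}

\begin{proof}
Let $P$, $\rho$, $Q$ and $\theta^\pm$ be as in Definition \ref{def:8.2}. Write the left hand side of its second condition as $\chi+2\delta$, with $\delta>0$. The order of the choices below is essential.

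\emph{Step 1: moving away from the thresholds.} For $w\in(0,1/4)$ put $P_w=P+(1-w)Q$ and $\rho_w=w\rho/2$. If $|b|\le\rho_w$, then
\[
(1-w)Q+b=(1-w)Q+w(b/w)
\]
lies strictly between $\beta_P^-$ and $\beta_P^+$. It has modulus at most $\rho/2$ wherever $|Q|\le\rho/2$. By \eqref{eq:8.2}, $P_w$ is $\rho_w$-bistable and
\[
\Lambda(P_w,\rho_w)\ge\chi+2\delta .
\]
Letting $w\to0$ proves the second assertion. Since $|\beta_P^\pm|\le3$, Lemma \ref{lem:5.3} also shows that $P_w$ has an upward crossing at $\theta^+$ and a downward crossing at $\theta^-$ with shift $4w$.

\emph{Step 2: choice of a resonance.} The lattice $\{\nu\in\Z^3:\om\cdot\nu=0\}$ has rank two and contains the Fourier support of $Q$. Since $Q(\theta^+)>0>Q(\theta^-)$, its elements with $\nu\cdot(0,\theta^+-\theta^-)\in2\pi\Z$ form a proper subgroup. So do those parallel to $\nu_0$. Choose $\nu$ in the lattice outside both subgroups, and set
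\[
R^\pm(\psi)=p_j\bigl(\nu\cdot(\psi-(0,\theta^\pm))\bigr).
\]
Fix $j$ so large that $R^\pm(\theta^\mp)\le1/2$ and
\begin{equation}\label{eq:8.3}
2C_0\meas\{\theta:\max(R^+(\theta),R^-(\theta))>\rho/32\}<\delta .
\end{equation}
Neither $\nu$ nor $j$ depends on $w$. We can therefore fix $w$ so small that $P_w$ is as close as we wish to $P+Q$ and that all the functions
\[
Q'=s^+R^+-s^-R^-,\qquad 0\le s^\pm\le8w,
\]
are as close as we wish to $0$ in the space of entire functions.

\emph{Step 3: change of frequency.} On the line $\{\om':\om_1'=\om_1,\ \om'\cdot\nu=0\}$ the points with $\om'/\om_1\in\mathbb Q^3$ are dense, and $\om'\cdot\nu_0$ vanishes at most once. Replace the frequency of $P_w$ by such a point $\om'$, with $\om'\cdot\nu_0\ne0$, and call the result $P'$. If $\om'$ is close enough to $\om$, then by Lemma \ref{lem:8.1} $P'$ is $\rho_w$-bistable and $\Lambda(P',\rho_w)>\chi+\delta$. The two crossings of Step 1 also persist. By Lemma \ref{lem:5.3} they imply
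\[
\beta_{P'}^+(\theta^+)\le4w,\qquad\beta_{P'}^-(\theta^-)\ge-4w .
\]

\emph{Step 4: returning to the thresholds.} The functions
\[
m^+(s^+,s^-)=\max_{\T^2}(Q'-\beta_{P'}^+),\qquad
m^-(s^+,s^-)=\max_{\T^2}(\beta_{P'}^--Q')
\]
are continuous on $[0,8w]^2$; the maxima are attained by semicontinuity. If $s^+=0$, then $Q'\le0$ and $m^+<0$. If $s^+=8w$, then $Q'(\theta^+)\ge4w$ and $m^+\ge0$. The same holds for $m^-$ and $s^-$. By the Poincar\'e--Miranda theorem, $m^+=m^-=0$ at some point of the square.

For this choice, $P'$ and $Q'$ satisfy the first condition of Definition \ref{def:8.2}. Outside the set in \eqref{eq:8.3} one has $|Q'|\le8w\rho/32=\rho_w/2$, so the second condition holds with $\rho_w$ in place of $\rho$. Finally $\om'\cdot\partial Q'=0$. Thus $P'+Q'$ is critical, and it is arbitrarily close to $P+Q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:4.1}}

The closure in $\cO$ of the set of critical parameters is a non-empty Baire space. In it, each condition $\om\cdot\nu_0\ne0$ is open and dense by Lemma \ref{lem:8.3}. For each $j\ge1$, the existence of an upward and a downward crossing with shift $1/j$ is also open and dense. Fix a parameter $P=(\om,q)$ satisfying all these conditions. Then $\om$ is non-resonant and the rotation by $\alpha$ is minimal.

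Suppose that the forcing term \eqref{eq:7.2} admits an almost periodic solution in $K$. By Lemma \ref{lem:7.3}, the map
\[
\Psi(\theta,y)=(\theta+\alpha,\phi_{P,0,\theta}(y))
\]
has an almost periodic orbit. Its closure $\Sigma$ is uniquely ergodic, projects onto $\T^2$ and is a union of two-sided orbits. Hence $n^{-1}\log(\phi^n_{P,0,\theta})'(y)$ converges uniformly on $\Sigma$ to a constant $\lambda$.

We first show that $\lambda\ne0$. By Lemma \ref{lem:8.3}, $P$ is a limit of $0$-bistable parameters $P_i$ with $\Lambda(P_i,0)>\chi$. Lift the Lebesgue measure to the graph of the repelling fixed points of $P_i$, and to the graph of the upper attracting ones. Weak limits of these measures are $\Psi$-invariant probability measures $\mathfrak m^0$ and $\mathfrak m^+$ with
\begin{equation}\label{eq:8.4}
\int\log\phi'_{P,0,\theta}(y)\,{\rm d}\mathfrak m^0\ge\chi,\qquad
\int\log\phi'_{P,0,\theta}(y)\,{\rm d}\mathfrak m^+\le0 .
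\end{equation}
By Birkhoff's theorem, some point $(\theta,\bar y)$ has forward Lyapunov exponent at least $\chi$. Take $(\theta,y)\in\Sigma$ in the same fibre. If $y=\bar y$, then $\lambda\ge\chi$. Otherwise Lemma \ref{lem:5.2}, applied to $\phi^n_{P,0,\theta}$, gives $\lambda\le-\chi$.

Now let $(\theta+n\alpha,y_n)_{n\in\Z}$ be an orbit in $\Sigma$, with $\theta$ arbitrary. Since $\lambda\ne0$ and the convergence is uniform, the operator
\[
(\xi_n)\mapsto\bigl(\xi_{n+1}-\phi'_{P,0,\theta+n\alpha}(y_n)\,\xi_n\bigr)
\]
is invertible on $\ell^\infty(\Z)$. By the implicit function theorem, for small $|b|$ the maps $\phi_{P,b,\theta+n\alpha}$ have a two-sided orbit $(y_n^b)$, which tends to $(y_n)$ as $b\to0$.

Let $(\bar y_n)$ be any two-sided orbit for $b=0$ over the same base orbit. Each kind of crossing with shift $1/j$ occurs, with a fixed $n$, on an open subset of $\T^2$. The backward orbit of $\theta$ visits that set infinitely often. By \eqref{eq:8.1} and monotonicity,
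\[
y_0^{-1/j}<\bar y_0<y_0^{1/j}
\]
for all large $j$. Hence $\bar y_0=y_0$.

So every two-sided orbit of $\Psi$ lies in $\Sigma$. Invariant probability measures are carried by two-sided orbits, and unique ergodicity gives $\mathfrak m^0=\mathfrak m^+$. This contradicts \eqref{eq:8.4}. \qed

\section{Non-expansive systems}\label{sec:9}

Consider the system $\dot\psi=\om$, $\dot y=u(\psi,y)$ on $\T^d\times\mathcal D$, where $\om$ is non-resonant, $\mathcal D\subset\R^n$ is open, and $u$ is continuous and locally Lipschitz in $y$. Assume that, in some norm, the distance between two solutions with the same $\psi(0)$ does not increase. We write $\Sigma_\psi$ for the fibre of a set $\Sigma$ over $\psi$.

\begin{lemma}\label{lem:9.1}
Let $\Sigma$ be a non-empty compact invariant set whose fibres have diameter at most $r$, and suppose that their closed $r$-neighbourhoods lie in $\mathcal D$. Then there is a continuous invariant graph within distance $r$ of $\Sigma$.
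\end{lemma}

\begin{proof}
We first show that the fibres of any non-empty compact invariant set $\Sigma'$ vary continuously and have constant diameter. Let $N_\epsilon(A)$ be the largest cardinality of a subset of $A$ with mutual distances at least $\epsilon$. If $\psi_i\to\psi$ and $\Sigma'_{\psi_i}\to A$ in the Hausdorff metric, then $A\subset\Sigma'_\psi$ and
\begin{equation}\label{eq:9.1}
\limsup_iN_\epsilon(\Sigma'_{\psi_i})\le N_\epsilon(A)\le N_\epsilon(\Sigma'_\psi).
\end{equation}
So $\psi\mapsto N_\epsilon(\Sigma'_\psi)$ is upper semicontinuous. It does not decrease along backward orbits, which are dense, and therefore it is constant. In particular the diameter is constant. Moreover \eqref{eq:9.1} now gives $N_\epsilon(A)=N_\epsilon(\Sigma'_\psi)$ for all $\epsilon$, which forces $A=\Sigma'_\psi$.

It follows that, within the region considered, the sets
\[
C(\Sigma',\varrho)=\{(\psi,y):\|y-\bar y\|\le\varrho\text{ for all }\bar y\in\Sigma'_\psi\}
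\]
are compact and positively invariant, with convex fibres. Consider the compact positively invariant subsets of $C(\Sigma,r)$ with non-empty convex fibres. By Zorn's lemma there is a minimal one, $C$. It contains a non-empty compact invariant set $\Sigma'$, whose fibres have some diameter $r'$.

Put $\varrho=nr'/(n+1)$. Any $n+1$ closed balls of radius $\varrho$ centred in $\Sigma'_\psi$ contain the barycentre of their centres, which lies in $C_\psi$. By Helly's theorem, $C\cap C(\Sigma',\varrho)$ has non-empty fibres, so it equals $C$. Then $\Sigma'\subset C(\Sigma',\varrho)$, that is $r'\le\varrho$. Hence $r'=0$ and $\Sigma'$ is a continuous graph.
\end{proof}

\section{Proof of the theorems}\label{sec:10}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Suppose that some periodic curve has a multiplier of modulus greater than $1$. A change which is small in $L^1$ makes it smooth and equal to $c$ near the endpoints of the period, and preserves this property. Consider also a curve which goes from $c$ to $p$, rests there for a long time and comes back. Its monodromy has norm less than $1$. Both curves are trajectories, with forcing term $h=\ddot x+\gamma\dot x+g(x)$. Take $H$ larger than $\sup|h|$ for both, and take $K$ as in Hypothesis \ref{hyp:1}.

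The set $K$ contains every solution which is bounded on $\R$ and has $|h|\le H$. In particular it contains $o$. Every point near $o$ can be reached from $o$ by a pulse, so $K$ is a neighbourhood of $o$. By Hypothesis \ref{hyp:2}, (S) holds. Proposition \ref{prop:4.1} then contradicts (ii).

(iii)$\Rightarrow$(iv). Let $\mathcal G$ be the semigroup generated by the matrices ${\rm e}^{tL(x)}$, with $t\ge0$ and $x\in\R^m$. Its elements are limits of monodromies of continuous periodic curves, so they have spectral radius at most $1$. Take an invariant flag with irreducible quotients. In adapted coordinates $v$ is triangular. By Lemma \ref{lem:5.1} the semigroup $\mathcal G_j$ induced on the $j$-th block is bounded, and $\|\xi\|_j=\sup_{M\in\mathcal G_j}|M\xi|$ satisfies \eqref{eq:2.1}.

(iv)$\Rightarrow$(i). The generators of contraction semigroups for a given norm form a closed convex set. Thus, once $z_1(t),\dots,z_{j-1}(t)$ are prescribed, \eqref{eq:2.1} makes the equation for $z_j$ non-expansive. Suppose that the first $j-1$ equations have a response solution, and insert it into the $j$-th. By Hypothesis \ref{hyp:1} the resulting equation has a solution bounded for $t\ge0$, and hence a compact invariant set. Lemma \ref{lem:9.1} gives a response solution of the $j$-th equation, and we conclude by induction.
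\end{proof}

For gradient systems we shall use the following inequality. Let $\ddot\xi+\gamma\dot\xi+A(t)\xi=0$, with $A$ symmetric and $0\le A\le\gamma^2I$. Then
\begin{equation}\label{eq:10.1}
\begin{split}
\frac12\frac{\rm d}{{\rm d}t}\bigl(|\dot\xi|^2+|\dot\xi+\gamma\xi|^2\bigr)
&=-\gamma A\xi\cdot\xi-2A\xi\cdot\dot\xi-\gamma|\dot\xi|^2\\
&\le-\gamma A\xi\cdot\xi+\gamma^{-1}|A\xi|^2\le0 .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By LaSalle's principle, $o$ is asymptotically stable for $h=0$. The converse Lyapunov theorem gives a smooth strict Lyapunov function. Its sublevel sets are arbitrarily small compact neighbourhoods of $o$, each of which is positively invariant for all sufficiently small $h$.

(a) Fix such a neighbourhood $K$, so that (S) holds for all small $H$. If $x$ is close enough to $c$, we obtain a loop by moving from $c$ to $x$ in unit time, resting there for a time $t$ and moving back. Its matrix has the form $M(t)=M_2{\rm e}^{tL(x)}M_1$.

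Minimising $V(x)-a\cdot x$ near $c$, for small regular values $a$ of $g$, we find points arbitrarily close to $c$ where $D^2V$ is positive definite. At such a point $M(t)\to0$ as $t\to\infty$.

There are also points arbitrarily close to $c$ where $D^2V$ has a negative eigenvalue. At such a point $\tr(M(t)M(0)^{-1})=\tr{\rm e}^{tL(x)}\to\infty$. Since $M(0)^{-1}$ is a polynomial in $M(0)$, the trace is unbounded on $\cM$. So some element of $\cM$ has spectral radius greater than $1$, and Proposition \ref{prop:4.1} applies.

(b) Near $c$ one has $0\le D^2V\le\gamma^2I$. By \eqref{eq:10.1}, applied to the difference of two solutions, the system is non-expansive in a ball around $o$. For small $H$ it has a compact invariant set as close to $o$ as we wish, and Lemma \ref{lem:9.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We first check the hypotheses. The function $\mathcal E=\frac12|\dot x|^2+\frac12|\dot x+\gamma x|^2+2V(x)$ tends to infinity with $|z|$, and
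\[
\dot{\mathcal E}=-\gamma|\dot x|^2-\gamma\,x\cdot g(x)+h\cdot(2\dot x+\gamma x).
\]
For $|h|\le H$ this is less than $-1$ outside a compact set, which gives Hypothesis \ref{hyp:1}. If $g$ takes the value $g(c)$ only at $c$, then $c$ is the only critical point of the coercive function $V(x)-g(c)\cdot x$. LaSalle's principle gives global asymptotic stability. For $p$ we take a minimum point of $V(x)-a\cdot x$, with $a$ a regular value of $g$. So Theorem \ref{thm:1} applies, and it remains to test (iii).

(a) If $D^2V(x)$ has a negative eigenvalue, the constant curve $x$ violates (iii). The second claim follows from \eqref{eq:10.1}.

(b) By (a) we may assume $\inf g'=0$. Consider $\ddot\xi+\gamma\dot\xi+A(t)\xi=0$ with $0\le A\le A_1$, where $A_1=\gamma^2/(4\cos^2\vartheta)$ and $0<\vartheta<\pi/2$. For $A=A_1$, the solution starting from $(\xi,\dot\xi)=(1,0)$ first meets the line $\xi=0$ at $(0,-\gamma s)$, where
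\[
s=\frac{{\rm e}^{-(\pi-\vartheta)\cot\vartheta}}{2\cos\vartheta}.
\]
This quantity increases with $\vartheta$, from $0$ to $\infty$. If we then switch to $A=0$, the solution moves along a segment towards $(-s,0)$.

If $A_1>\kappa\gamma^2$, then $s>1$, and for a long second phase the monodromy has an eigenvalue close to $-s$. By approximation, (iii) fails when $\sup g'>\kappa\gamma^2$. If $A_1=\kappa\gamma^2$, then $s=1$. The arc, the segment and their reflections through the origin then bound a compact neighbourhood of the origin. On its boundary the vector field is tangent or points inwards for every $A\in[0,A_1]$. So all solutions are bounded and (iii) holds.

(c) By (a) we may assume that $g'$ is unbounded above. Resting for a time $s/A$ at a point where $g'=A$, and letting $A\to\infty$, produces the matrix $\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$, for any $s>0$. For small $t>0$, the trace of its product with ${\rm e}^{tL(c)}$ is unbounded in $s$. Hence (iii) fails.
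\end{proof}

\section{Conclusions}\label{sec:11}

For the systems considered here there is no intermediate regime. Either the system is a non-expansive cascade, and every quasi-periodic forcing term has a response solution, or some entire forcing term has no almost periodic solution.

The proof of Theorem \ref{thm:1} uses only two features of \eqref{eq:1.1}: any smooth curve $x(t)$ can be imposed by a suitable forcing term, and the linearised equation depends only on $x(t)$. It therefore applies without change to constant mass and damping matrices, the former being invertible. It also applies to first order systems $\dot x+g(x)=f(\om t)$, with $z=x$ and $L=-Dg$.

Some questions remain open. Our frequency vectors come from a category argument, so we have no control on their arithmetic. The third frequency is needed in Step 2 of Lemma \ref{lem:8.3}, where one resonance is kept while another is broken. We do not know whether (ii) can be restricted, for every $g$, to two frequencies or to Diophantine vectors. Also, the forcing terms we construct depend on $\gamma$, and their average is not prescribed. In the regime of \cite{GV2}, where $f$ is fixed with average $g(c)$ and $\gamma\to\infty$, the natural analogue of (iii) would involve only small closed curves along which $g$ has average $g(c)$. We have not determined the exact criterion in that regime.

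\end{document}
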